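# A short proof of global existence for an ideal fluid under an undamped elastic plate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alazard, Kukavica and Tuffaha proved that a periodic two-dimensional potential flow under an undamped Euler–Bernoulli beam has a global weak solution for all data of finite energy. We give a short, self-contained proof. The potential is recovered from the momentum by a Robin problem, and the Galerkin truncation is applied to the momentum instead of the potential. No paradifferential calculus, elliptic regularity or quoted estimate on the Dirichlet-to-Neumann operator is needed. A final section extends the result to three-dimensional fluids.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. All functions are real. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and pairing of $L^2(\mathbb T)$, and $\bar f$ for the mean of $f$.

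Given $\eta\in C^1(\mathbb T)$ and $\psi\in H^{1/2}(\mathbb T)$, let $\phi$ be the variational harmonic extension of $\psi$ to $\Omega_\eta=\{y<\eta(x)\}$. Thus $\nabla\phi\in L^2(\Omega_\eta)$ and $\phi|_{y=\eta}=\psi$. Put

$$
G(\eta)\psi=(\phi_y-\eta_x\phi_x)|_{y=\eta},\qquad F=\int_{-\infty}^{\eta}\phi_x\phi_y\,dy\in L^1(\mathbb T).
$$

As usual, $G(\eta)\psi\in H^{-1/2}$ is understood through Green's formula, which is (5) below. With $g\ge0$ and $L=g+\partial_x^4$, the weak formulation of the fluid–plate problem in [1] is

$$
\eta_t=G(\eta)\psi,\qquad \psi_t+\eta_{tt}+\partial_xF+L\eta=0. \tag{1}
$$

**Theorem 1** (Alazard–Kukavica–Tuffaha [1]). *For every $(\eta_0,\psi_0)\in H^2(\mathbb T)\times H^1(\mathbb T)$, there is a distributional solution of (1) on $(0,\infty)\times\mathbb T$ such that*

$$
(\eta,\psi)\in C([0,\infty);H^{2-\varepsilon}\times H^{1-\varepsilon})\ \text{ for all }\varepsilon>0,\qquad (\eta,\psi)|_{t=0}=(\eta_0,\psi_0), \tag{2}
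$$

$$
\sup_{t\ge0}\big(\|\eta(t)\|_{H^2}+\|\psi(t)+g\bar\eta_0t\|_{H^1}\big)<\infty. \tag{3}
$$

In [1] the data are normalised to have mean zero. Then (3) is exactly the bound $(\eta,\psi)\in L^\infty(0,\infty;H^2\times H^1)$ stated there. For general data the term $g\bar\eta_0t$ is forced, because integrating (1) in $x$ gives $\bar\psi(t)=\bar\psi_0-g\bar\eta_0t$. It does not affect the fluid velocity.

### Previous work

To my knowledge, the only earlier proof of Theorem 1 is that of [1]. It truncates $\eta$ and $\psi$ by a Fourier projection $P_n$. The resulting system is implicit, and is solved through an augmented $3\times3$ system. Conservation of energy rests on Lannes's shape derivative formula [6].

In that scheme the energy controls $P_nG(\eta_n)\psi_n$ in $L^2$, but not $G(\eta_n)\psi_n$ itself. The $H^1$ bound on $\psi_n$ therefore needs the paralinearization theorem of Alazard, Burq and Zuily [5] and a bootstrap. Passing to the limit uses uniform bounds on $(I+P_nG)^{-1}$, a contraction estimate from [5], and a comparison lemma for harmonic extensions.

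On the real line, Alazard, Shao and Yang [2] proved global well-posedness, including uniqueness, by paradifferential calculus and Strichartz estimates. Wang and Yang [3] proved global well-posedness on the line for a damped beam, with estimates that depend on the damping. Neither theorem covers the periodic problem.

### What is new

We truncate $\eta$ and the momentum $u=\psi+\eta_t$, and we leave $\psi$ untruncated. It is determined by $\psi+G(\eta)\psi=u$, a Robin problem. This has three consequences.

1. The approximate system is an explicit Hamiltonian ODE. The term $\partial_xF$ comes directly from differentiating the Dirichlet integral.
2. The energy controls all of $G(\eta_n)\psi_n$ in $L^2$. The $H^1$ bound then follows from Rellich's inequality, which we prove in a few lines.
3. The nonlinear terms are continuous functions of $(\eta,u)\in C^1\times H^{-1/2}$. The energy space $H^2\times L^2$ embeds compactly in this space, so the limit needs no further estimate.

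Sections 2 and 3 contain the whole proof. They use only textbook facts: Lax–Milgram, the trace theorem on a flat strip, Sobolev spaces on the circle, Picard–Lindelöf and Arzelà–Ascoli. Section 4, which is not needed for Theorem 1, treats three-dimensional fluids, a case left open in [1]. We make no claim about uniqueness.

Several ideas come from earlier work. A truncated version of $u$ is used in the compactness step of [1]. That $(\eta,u)$ are canonical variables was observed in [2], in the spirit of Zakharov [9], and $(I+G(\eta))^{-1}$ is used in [2, 3]. Flattening the domain to obtain smooth dependence on $\eta$ is standard [6]. Rellich's inequalities are classical [7, 8]; see [4] for refinements. Our proof of them is a finite-difference form of the usual multiplier $\phi_y$.

## 2. Two lemmas for a fixed surface

Let $S=\mathbb T\times(-\infty,0)$ and $S_h=\mathbb T\times(-h,0)$. Let $X$ be the space of functions $\Phi$ that lie in $H^1(S_h)$ for every $h>0$ and have $\nabla\Phi\in L^2(S)$. Write $\gamma\Phi=\Phi(\cdot,0)$. Then $X$ is a Hilbert space for the norm

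$$
\|\Phi\|_X^2=\|\nabla\Phi\|_{L^2(S)}^2+\|\gamma\Phi\|^2,
$$

and $\gamma:X\to H^{1/2}(\mathbb T)$ is bounded and onto.

For $\eta\in C^1$, the substitution $\Phi(x,z)=\phi(x,z+\eta(x))$ has Jacobian one. It turns the gradient and the Dirichlet form into

$$
D_\eta\Phi=(\Phi_x-\eta_x\Phi_z,\ \Phi_z),\qquad a_\eta(\Phi,\Psi)=\int_S D_\eta\Phi\cdot D_\eta\Psi .
$$

With $\kappa=1+\|\eta_x\|_\infty$, we have

$$
\kappa^{-1}|\nabla\Phi|\le|D_\eta\Phi|\le\kappa|\nabla\Phi|. \tag{4}
$$

In these coordinates, the harmonic extension $\Phi\in X$ of $\psi$ and the distribution $w=G(\eta)\psi\in H^{-1/2}$ are defined by

$$
\gamma\Phi=\psi,\qquad a_\eta(\Phi,\Psi)=(w,\gamma\Psi)\quad\text{for all }\Psi\in X. \tag{5}
$$

The test functions with $\gamma\Psi=0$ determine $\Phi$, by Lax–Milgram, and the others then determine $w$. Taking $\Psi=1$ gives $\bar w=0$. Also,

$$
F=\int_{-\infty}^0(\Phi_x-\eta_x\Phi_z)\Phi_z\,dz,\qquad \|F\|_{L^1}\le\tfrac12a_\eta(\Phi,\Phi). \tag{6}
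$$

**Lemma 1** (Robin problem). *For each $(\eta,u)\in C^1\times H^{-1/2}$ there is a unique $\psi\in H^{1/2}$ with $\psi+G(\eta)\psi=u$. The map*

$$
C^1\times H^{-1/2}\ni(\eta,u)\longmapsto(\Phi,\psi,w,F)\in X\times H^{1/2}\times H^{-1/2}\times L^1
$$

*is smooth. The kinetic energy $K(\eta,u)=\frac12a_\eta(\Phi,\Phi)+\frac12\|w\|^2$ is smooth on $C^1\times L^2$. Its derivative in the direction $(\dot\eta,\dot u)$ is*

$$
\dot K=(w,\dot u)-(F,\dot\eta_x). \tag{7}
$$

*Proof.* By (5), the equation $\psi+G(\eta)\psi=u$ says that $\psi=\gamma\Phi$, where

$$
a_\eta(\Phi,\Psi)+(\gamma\Phi,\gamma\Psi)=(u,\gamma\Psi)\quad\text{for all }\Psi\in X.
$$

By (4), the left side is a bounded coercive form on $X$. It therefore defines an isomorphism $A_\eta:X\to X^*$, and $\Phi=A_\eta^{-1}\gamma^*u$ is the unique solution.

The operator $A_\eta$ is a continuous quadratic polynomial in $\eta\in C^1$, and operator inversion is smooth. Hence $\Phi$ is smooth in $(\eta,u)$. So are $\psi=\gamma\Phi$, $w=u-\gamma\Phi$ and $F$, which are continuous polynomials in $(\eta,u,\Phi)$.

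On $C^1\times L^2$, the map $w=u-\gamma\Phi$ is smooth with values in $L^2$. So $K$ is smooth there, and the product rule gives

$$
\dot K=-\int_S\dot\eta_x\Phi_z(\Phi_x-\eta_x\Phi_z)+a_\eta(\Phi,\dot\Phi)+(w,\dot u-\gamma\dot\Phi).
$$

The terms containing $\dot\Phi$ cancel by (5), which leaves (7). ∎

**Lemma 2** (Rellich inequalities). *Let $\eta\in C^1$, $\psi\in H^{1/2}$ and $w=G(\eta)\psi$.*

*(a) If $w\in L^2$, then $\psi\in H^1$ and $\|\psi_x\|\le2\kappa\|w\|$.*

*(b) If $\psi\in H^1$, then $w\in L^2$ and $\|w\|\le2\kappa\|\psi_x\|$.*

*Proof.* Write $a=a_\eta$ and $e(h)=\|D_\eta\Phi\|_{L^2(S_h)}$. The coefficients of $D_\eta$ do not depend on $z$, so we compare $\Phi$ with its vertical translates.

(a) Let $\Psi(x,z)=\Phi(x,z-h)$. Using $a(\Phi-\Psi,\Phi-\Psi)\ge0$ and then (5), we get

$$
e(h)^2=a(\Phi,\Phi)-a(\Psi,\Psi)\le2a(\Phi,\Phi-\Psi)=2\Big(w,\int_{-h}^0\Phi_z\,dz\Big)\le2\|w\|\sqrt h\,e(h).
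$$

Hence

$$
e(h)\le2\sqrt h\,\|w\|. \tag{8}
$$

The averages $\psi_h=h^{-1}\int_{-h}^0\Phi\,dz$ tend to $\psi$ in $L^2$ as $h\to0$. By (4) and (8), they satisfy $\|\partial_x\psi_h\|\le\kappa h^{-1/2}e(h)\le2\kappa\|w\|$. This proves (a).

(b) Let $\Psi(x,z)=\psi(x)$ on $S_h$, and $\Psi(x,z)=\Phi(x,z+h)$ for $z\le-h$. Then $\Psi\in X$ and $\gamma\Psi=\psi$. By (5), $a(\Phi,\Psi-\Phi)=0$, so

$$
a(\Psi-\Phi,\Psi-\Phi)=a(\Psi,\Psi)-a(\Phi,\Phi)=h\|\psi_x\|^2.
$$

Since $D_\eta\Psi=(\psi_x,0)$ on $S_h$, the triangle inequality gives $e(h)\le2\sqrt h\,\|\psi_x\|$.

For smooth $\zeta$, test (5) with $\zeta(x)\max(1+z/h,0)$, which vanishes outside $S_h$. This gives

$$
|(w,\zeta)|\le e(h)\,\kappa\big(h^{-1}\|\zeta\|^2+h\|\zeta_x\|^2\big)^{1/2}\le2\kappa\|\psi_x\|\big(\|\zeta\|^2+h^2\|\zeta_x\|^2\big)^{1/2}.
$$

Letting $h\to0$ proves (b). ∎

## 3. Proof of Theorem 1

Recall that $H^s(\mathbb T)\subset C^1$ for $s>3/2$. By Lemma 2(b),

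$$
u_0:=\psi_0+G(\eta_0)\psi_0\in L^2 .
$$

We regard $\psi,w,F$ as functions of $(\eta,u)$, as in Lemma 1, and solve

$$
\eta_t=w,\qquad u_t=-\partial_xF-L\eta,\qquad(\eta,u)|_{t=0}=(\eta_0,u_0). \tag{9}
$$

Since $u=\psi+w$, this system implies (1). The uniqueness in Lemma 1 gives $\psi(0)=\psi_0$.

**Step 1. Approximation.** Let $P_n$ be the orthogonal projection onto trigonometric polynomials of degree at most $n$. On pairs of such polynomials, consider the ODE

$$
\dot\eta_n=P_nw_n,\qquad\dot u_n=-P_n\partial_xF_n-L\eta_n,\qquad(\eta_n,u_n)(0)=(P_n\eta_0,P_nu_0). \tag{10}
$$

Here $\psi_n,w_n,F_n$ are the functions associated with $(\eta_n,u_n)$. By Lemma 1 the vector field is smooth, so there is a maximal solution.

The energy

$$
E(\eta,u)=K(\eta,u)+\tfrac12\|\eta_{xx}\|^2+\tfrac g2\|\eta\|^2
$$

is conserved. Indeed, $\dot\eta_n$ and $\dot u_n$ lie in the range of $P_n$, so (7) gives

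$$
\frac d{dt}E(\eta_n,u_n)=(P_nw_n,\dot u_n)+(P_n\partial_xF_n+L\eta_n,\dot\eta_n)=(\dot\eta_n,\dot u_n)-(\dot u_n,\dot\eta_n)=0.
$$

Since $E$ is continuous on $H^2\times L^2$, the initial energies are bounded independently of $n$.

**Step 2. Bounds.** Below, $C$ is independent of $n$ and $t$. The energy bounds $\|\partial_x^2\eta_n\|$, $\|w_n\|$ and, by (6), $\|F_n\|_{L^1}$. Taking means in (10) and using $\bar w_n=0$ gives

$$
\bar\eta_n=\bar\eta_0,\qquad\bar\psi_n=\bar u_n=\bar u_0-g\bar\eta_0t.
$$

So $\eta_n$ is bounded in $H^2$, and hence $\kappa$ is bounded. Lemma 2(a) then bounds $\|\partial_x\psi_n\|$. Altogether,

$$
\|\eta_n\|_{H^2}+\|\psi_n+g\bar\eta_0t\|_{H^1}+\|w_n\|+\|F_n\|_{L^1}\le C. \tag{11}
$$

In particular $\|u_n\|=\|\psi_n+w_n\|\le C(1+t)$, so the solution of (10) exists for all $t\ge0$. Since $L^1(\mathbb T)\subset H^{-1}$, (10) and (11) also give

$$
\|\dot\eta_n\|+\|\dot u_n\|_{H^{-2}}\le C.
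$$

**Step 3. The limit.** On each interval $[0,T]$, the sequence $(\eta_n,u_n)$ is bounded in $H^2\times L^2$ and uniformly Lipschitz with values in $L^2\times H^{-2}$. By Arzelà–Ascoli, interpolation and a diagonal argument, a subsequence satisfies

$$
(\eta_n,u_n)\to(\eta,u)\quad\text{in }C([0,T];H^{2-\varepsilon}\times H^{-\varepsilon})\quad\text{for all }T,\varepsilon>0.
$$

In particular, it converges in $C([0,T];C^1\times H^{-1/2})$.

Let $\psi,w,F$ be associated with $(\eta,u)$. By Lemma 1, $(\psi,w,F)$ is continuous in time with values in $H^{1/2}\times H^{-1/2}\times L^1$, and $(\psi_n,w_n,F_n)$ converges to it in this space at every time. Thus (11) gives (3), by weak lower semicontinuity. Interpolating between $H^{1/2}$ and $H^1$ gives the continuity of $\psi$ required in (2).

Finally, let $\zeta$ be a trigonometric polynomial. For $n\ge\deg\zeta$, (10) gives

$$
(\eta_n(t)-\eta_0,\zeta)=\int_0^t(w_n,\zeta)\,ds,\qquad(u_n(t)-u_0,\zeta)=\int_0^t\big[(F_n,\zeta_x)-(\eta_n,L\zeta)\big]\,ds.
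$$

The integrands converge pointwise and are bounded by (11). Dominated convergence yields (9), and Theorem 1 is proved. ∎

## 4. Three-dimensional fluids

Now let $x\in\mathbb T^2$. In (1), take $L=g+\Delta^2$ and replace $\partial_xF$ by $\operatorname{div}F$, where $F=\int_{-\infty}^\eta\phi_y\nabla_x\phi\,dy$. A surface $\eta\in H^2(\mathbb T^2)$ is continuous but need not be Lipschitz, so we first state the definitions without flattening.

For continuous $\eta$, let

$$
X_\eta=\{\phi\in H^1_{\rm loc}(\Omega_\eta):\nabla\phi\in L^2(\Omega_\eta)\}.
$$

Each $\phi\in X_\eta$ has a representative that is locally absolutely continuous, up to the surface, on almost every vertical line. So $\gamma_f\phi(x)=\phi(x,f(x))$ is defined almost everywhere for every continuous $f\le\eta$. By Cauchy–Schwarz,

$$
\|\gamma_{f_1}\phi-\gamma_{f_2}\phi\|\le\|f_1-f_2\|_\infty^{1/2}\,\|\nabla\phi\|_{L^2(\Omega_\eta)}. \tag{12}
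$$

Comparison with a flat level shows that these traces lie in $L^2$, and that $X_\eta$ is a Hilbert space for

$$
\langle\phi,\chi\rangle_\eta=\int_{\Omega_\eta}\nabla\phi\cdot\nabla\chi+(\gamma_\eta\phi,\gamma_\eta\chi).
$$

We say that $(\eta,\psi)$ has *finite energy* if $\eta\in H^2$ and there are $\phi\in X_\eta$ and $w\in L^2$ with

$$
\gamma_\eta\phi=\psi,\qquad\int_{\Omega_\eta}\nabla\phi\cdot\nabla\chi=(w,\gamma_\eta\chi)\quad\text{for all }\chi\in X_\eta .
$$

Then $\phi$ and $w$ are unique, $\phi$ is harmonic, and we write $w=G(\eta)\psi$. Section 2 holds on $\mathbb T^2$ with the same proofs. For $\eta\in H^2\cap C^1$ the definition above agrees with (5), and by Lemma 2 finite energy means exactly that $\psi\in H^1$.

**Theorem 2.** *Let $(\eta_0,\psi_0)$ have finite energy on $\mathbb T^2$. Then (1) has a global distributional solution that has finite energy at every time and satisfies (2). It also satisfies (3) with $H^1$ replaced by $W^{1,p}$, for every $1<p<2$.*

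For continuous $\eta$ and $u\in L^2$, the Riesz theorem gives a unique $\phi\in X_\eta$ with

$$
\langle\phi,\chi\rangle_\eta=(u,\gamma_\eta\chi)\quad\text{for all }\chi\in X_\eta, \tag{13}
$$

and its norm is at most $\|u\|$. This again defines $\psi=\gamma_\eta\phi$, $w=u-\psi$ and $F$ as functions of $(\eta,u)$. The next lemma replaces the continuity statement of Lemma 1. Gradients are extended by zero above the surface.

**Lemma 3.** *Let $\eta_n\to\eta$ in $C(\mathbb T^2)$ and $u_n\rightharpoonup u$ weakly in $L^2$. Then $\psi_n\to\psi$ in $L^2(\mathbb T^2)$ and $\nabla\phi_n\to\nabla\phi$ in $L^2(\mathbb T^2\times\mathbb R)$. Consequently $w_n\rightharpoonup w$ in $L^2$ and $F_n\to F$ in $L^1$.*

*Proof.* By uniqueness in (13), it suffices to argue along a subsequence. The norms of $\phi_n$ in $X_{\eta_n}$ are bounded. By (12), these harmonic functions are bounded in $L^2$ on each compact subset of $\Omega_\eta$, for large $n$. So a subsequence converges locally uniformly, with its gradient, to some $\phi_*\in X_\eta$. Being bounded in $L^2$ and convergent almost everywhere, $\nabla\phi_n$ tends weakly to $\nabla\phi_*$.

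For fixed $h>0$ and large $n$, (12) gives

$$
\|\psi_n-\gamma_\eta\phi_*\|\le C\sqrt h+\|\gamma_{\eta-h}(\phi_n-\phi_*)\|.
$$

The last term tends to zero, so $\psi_n\to\gamma_\eta\phi_*$ in $L^2$.

Given $\chi\in X_\eta$, put $\chi^h(x,y)=\chi(x,y-h)$, which lies in $X_{\eta+h}$. For large $n$ it is an admissible test function for $\phi_n$, and $\gamma_{\eta_n}\chi^h\to\gamma_\eta\chi^h$ in $L^2$ by (12). Passing to the limit in (13) gives

$$
\langle\phi_*,\chi^h\rangle_\eta=(u,\gamma_\eta\chi^h).
$$

As $h\to0$, we have $\chi^h\to\chi$ in $X_\eta$, by (12) and the continuity of translations in $L^2$. Hence $\phi_*=\phi$. Finally,

$$
\|\nabla\phi_n\|_{L^2}^2=(u_n-\psi_n,\psi_n)\to(u-\psi,\psi)=\|\nabla\phi\|_{L^2}^2,
$$

so the gradients converge strongly. ∎

*Proof of Theorem 2.* By hypothesis $u_0=\psi_0+G(\eta_0)\psi_0\in L^2$. The Galerkin surfaces are smooth, so Step 1 is unchanged, with $\Delta\eta$ in place of $\eta_{xx}$. The continuity of $E$ on $H^2\times L^2$ now follows from Lemma 3.

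In Step 2, $\kappa$ need not be bounded, but (8) does not involve $\kappa$. The averages in Lemma 2(a) satisfy

$$
|\nabla\psi_h|\le(1+|\nabla\eta|)\,\frac1h\int_{-h}^0|D_\eta\Phi|\,dz.
$$

Hölder's inequality and (8) therefore give

$$
\|\nabla\psi_n\|_{L^p}\le2\,\big\|1+|\nabla\eta_n|\big\|_{L^q}\|w_n\|,\qquad\frac1p=\frac12+\frac1q .
$$

Since $H^1(\mathbb T^2)\subset L^q$ for all $q<\infty$, the bound (11) holds with $W^{1,p}$ in place of $H^1$, for every $1<p<2$. By Sobolev embedding it also holds with $H^s$, for every $s<1$. So $\|u_n\|\le C(1+t)$ as before, and $\dot u_n$ is bounded in $H^{-3}$ because $L^1(\mathbb T^2)\subset H^{-2}$.

The extraction in Step 3 gives $\eta_n(t)\to\eta(t)$ uniformly and $u_n(t)\rightharpoonup u(t)$ in $L^2$ for every $t$. The limit $u$ is weakly continuous in $L^2$. By Lemma 3, $(\psi,w,F)$ is continuous in time and is the pointwise limit of $(\psi_n,w_n,F_n)$, both in $L^2\times L^2_{\rm weak}\times L^1$. The bounds pass to the limit, and interpolation between $L^2$ and $H^s$, $s<1$, gives (2). Dominated convergence gives (9) as before. ∎
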